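# Sheared Minkowski spaces and the failure of synthetic Lorentzian splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Lorentzian splitting theorem is false, in every dimension $n\ge2$, for infinitesimally Minkowskian spaces with synthetic nonnegative timelike Ricci curvature. We first construct spacetimes from their distance function alone, as minima of finitely many sheared copies of the Minkowski distance. They are globally hyperbolic and their timelike geodesics do not branch. Then we prove that they satisfy $\mathsf{TCD}(0,n)$. When the shears are built from Cantor staircases, they are flat on an open set of full measure, hence infinitesimally Minkowskian. Next, we show that one of them contains timelike lines but is not a product, and we give a variant with compact Cauchy surfaces. Finally, we prove that every Lorentz-Finsler plane is a measured Gromov-Hausdorff limit of such spaces. Thus, unlike the $\mathsf{RCD}$ class, its proposed Lorentzian analog is not closed under limits.

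Key Words: Lorentzian metric geometry, splitting theorem, timelike curvature-dimension condition, Gromov-Hausdorff convergence

**Contents**

1. Introduction
2. Sheared Minkowski spaces
3. Transport and curvature
4. Causal functions
5. Lines & products
6. Gromov-Hausdorff limits

## 1 Introduction

This paper concerns the Lorentzian splitting theorem in low regularity. In its smooth form, due to Eschenburg [14] and Galloway [15], the theorem says that a globally hyperbolic spacetime with nonnegative timelike Ricci curvature is a product if it contains a complete timelike line.

In positive signature the nonsmooth picture is well understood. The curvature-dimension condition alone does not give splitting, because normed spaces satisfy it. Adding infinitesimal Hilbertianity gives the $\mathsf{RCD}$ class. Ambrosio, Gigli and Savaré [2] proved that this class is closed under measured Gromov-Hausdorff (GH) convergence, and Gigli [16] proved the splitting theorem in it.

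In Lorentzian signature, McCann [19] and Mondino and Suhr [22] characterized timelike Ricci bounds by optimal transport. Cavalletti and Mondino [12] turned this into the synthetic condition $\mathsf{TCD}$, see also Braun [7]. Finsler spacetimes can satisfy it too [10]. To exclude them, Beran et al. [5] introduced *infinitesimal Minkowskianity*, a parallelogram law for the slopes of causal functions. Two questions arise.

- **(A)** Does an infinitesimally Minkowskian $\mathsf{TCD}(0,N)$ space split if it contains a timelike line?
- **(B)** Is the class of these spaces closed under measured GH convergence?

Question (A) is one of the motivations of the program developed in [5, 8, 20]. To our knowledge both questions were open. We answer both in the negative.

The known positive results assume more. Braun, Gigli, McCann, Ohanyan and Sämann [8, 9] gave an elliptic proof of splitting which extends to $C^1$ metrics. For Lorentzian length spaces, splitting holds under sectional curvature bounds, by Beran, Ohanyan, Rott and Solis [6] and by Barton et al. [4].

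Recently, Gigli, Graf, McCann, Ohanyan, Woolgar and Zanardini [17] proved almost-splitting under sectional curvature bounds. Their appendix contains the closest earlier negative result: an unmeasured GH limit of Schwarzschild exteriors which contains a line and does not split. There the obstruction is a half-plane attached to Minkowski space, and they conjecture that almost-splitting holds for smooth spacetimes once volume is taken into account. Our examples carry a measure of full support and satisfy the synthetic Ricci bound.

Minguzzi and Suhr [21] regard a spacetime as nothing but its two-point distance, and compare spacetimes through the distortion of that distance. We use their notion of convergence, together with two observations.

First, the reverse triangle inequality is preserved by taking minima. This produces distances that come from no continuous metric tensor. The simplest is
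$$
d(x,y)^2=\Big(y^0-x^0-\big(\lambda(y^1)-\lambda(x^1)\big)_+\Big)^2-|\vec y-\vec x|^2 ,
$$
where $\lambda$ is the Cantor staircase: an observer who moves to the right is delayed by the increment of $\lambda$.

Second, the distortion only sees the uniform norm of $\lambda$, whereas the infinitesimal calculus only sees its derivative almost everywhere. The mismatch between the two answers (B).

The staircase appears in [21, Sec. 5.2] for another purpose, namely to build a maximal curve with no timelike subarc. Our shears also recall Penrose's cut-and-paste construction of impulsive waves [23], though here the cuts are timelike and the shift depends on the direction of travel.

The construction has no Riemannian counterpart. If one adds $|\lambda(y^1)-\lambda(x^1)|$ to a Riemannian distance, geodesics spend a positive amount of their parameter in a negligible set, and the curvature-dimension condition fails. In Lorentzian signature the delay takes no proper time, so the interpolation of measures does not notice it.

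We make no claim about limits of smooth spacetimes with Ricci bounds. We also do not decide whether splitting can be restored by a further axiom, see Remark 5.2.

### 1.1 Basic definitions

Let $C\subset\mathbb R^n$ be the closed future cone of Minkowski space, with coordinates $x=(x^0,\dots,x^{n-1})$ and standard basis $\mathbf e_0,\dots,\mathbf e_{n-1}$. We write $\|v\|$ for the Minkowski norm of $v\in C$, and set $\|v\|=-\infty$ for $v\notin C$. The function $\|v\|_+=\max(\|v\|,0)$ is continuous on $\mathbb R^n$.

**Definition 1.1.** A *measured spacetime* $(X,\ell,\mathfrak m)$ is a Polish space with a Radon measure of full support and a function $\ell:X\times X\to\{-\infty\}\cup[0,\infty)$ such that $\ell(x,x)=0$ and
$$\ell(x,z)\ge\ell(x,y)+\ell(y,z).$$
We set $d=\max(\ell,0)$, and write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$. A *geodesic* is a continuous curve $\sigma:[0,1]\to X$ with $\ell(\sigma_r,\sigma_s)=(s-r)\,\ell(\sigma_0,\sigma_1)\ge0$ for $r<s$. It is *timelike* if $\sigma_0\ll\sigma_1$. The spacetime is *regular* if:

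- (i) $d$ is continuous, $\le$ is a closed partial order, $J^+(K)\cap J^-(K)$ is compact for compact $K$, and the chronological diamonds form a basis of the topology.
- (ii) Any $x\le y$ are joined by a geodesic. If $x\ll y$, every $z$ with $\ell(x,z)+\ell(z,y)=\ell(x,y)$ lies on such a geodesic.
- (iii) Two timelike geodesics that agree on a nontrivial interval coincide.

**Definition 1.2.** For $0\ne p<1$ let $u(r)=r^p/p$. A coupling $\pi$ of two probability measures is *optimal* if it is concentrated on $\{\le\}$ and maximizes $\int u(\ell)\,d\pi$ among such couplings, with finite maximum.

We say that $X$ satisfies $\mathsf{TCD}(0,N)$ if the following holds for every $p$. Let $\pi$ be an optimal coupling concentrated on $\{\ll\}$, with marginals $\rho_0\mathfrak m$ and $\rho_1\mathfrak m$. Let $s\mapsto e_s(x,y)$ be any Borel choice of geodesic for chronological pairs. Then for each $s\in(0,1)$ the measure $(e_s)_\#\pi$ has a density $\rho_s$, and
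$$
\rho_s\big(e_s(x,y)\big)^{-1/N}\ \ge\ (1-s)\,\rho_0(x)^{-1/N}+s\,\rho_1(y)^{-1/N}\qquad\text{for }\pi\text{-a.e. }(x,y).\tag{1}
$$

**Definition 1.3** ([5]). A function $f$ is *causal* if $x\le y$ implies $f(x)\le f(y)$. A *test plan* is a probability measure $\boldsymbol\pi$ on left-continuous monotone paths $\gamma:[0,1]\to X$ such that the law of $\gamma_s$ is at most $c\,\mathfrak m$, with $c$ independent of $s$. Put $|\dot\gamma_s|=\lim_{h\downarrow0}\ell(\gamma_s,\gamma_{s+h})/h$, which exists for almost every $s$. A Borel function $G\ge0$ is a *weak subslope* of $f$ if
$$
\int\big(f(\gamma_1)-f(\gamma_0)\big)\,d\boldsymbol\pi\ \ge\ \int\!\!\int_0^1G(\gamma_s)\,|\dot\gamma_s|\,ds\,d\boldsymbol\pi
$$
for all test plans. The $\mathfrak m$-a.e. largest one is denoted $|df|$. The space is *infinitesimally Minkowskian* if all causal $f,g$ satisfy
$$
2|df|^2+2|d(f+g)|^2=|dg|^2+|d(2f+g)|^2\qquad\mathfrak m\text{-a.e.}\tag{2}
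$$

We denote by $\mathfrak L(N)$ the class of regular, infinitesimally Minkowskian measured spacetimes that satisfy $\mathsf{TCD}(0,N)$.

**Remark 1.4.** We have chosen strong versions of the hypotheses, so that the counterexamples also cover the usual weaker ones.

1. Property (i) includes global hyperbolicity. Property (ii) implies that a maximal curve between chronologically related points has no null piece. Property (iii) excludes branching in both time directions.
2. Integrating (1) against $\pi$ gives the Rényi entropy inequality of [7].
3. The function $(a,b)\mapsto\log((1-s)e^a+se^b)$ is convex. Taking logarithms in (1) and using Jensen's inequality therefore gives the same inequality for $\exp(-\mathrm{Ent}/N)$. Applied on subintervals, this is the concavity required in [12].
4. By concavity of powers, (1) for $N$ implies (1) for every larger exponent.

A *line* is a curve $\gamma:\mathbb R\to X$ with $\ell(\gamma_r,\gamma_s)=s-r$ for $r<s$. We say that $X$ *splits* if there are a metric space $(Y,\delta)$ and a bijection $\mathbb R\times Y\to X$ under which
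$$d\big((t,a),(t',a')\big)=\big\|\big(t'-t,\ \delta(a,a')\big)\big\|_+ .$$
No compatibility with the measure, the topology or a given line is required.

A *Lorentz-Finsler norm* $F$ is defined on a closed convex cone $C_F$ with nonempty interior that contains no full straight line. It is continuous, concave, positively homogeneous, positive in the interior and zero on the boundary. We set $F=-\infty$ outside $C_F$. With $\ell(x,y)=F(y-x)$ and Lebesgue measure it defines a measured spacetime $(\mathbb R^n,F)$.

Following [21], the *distortion* of a correspondence $R$ between two spaces is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in R$. The GH distance is the infimum of the distortions. We say that compact sets *converge in the measured GH sense* if there are correspondences $R_k$ whose distortion tends to $0$, together with couplings of the normalized measures whose mass on $R_k$ tends to $1$ (compare [11]).

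### 1.2 Main results

The two theorems below are proved in Sections 5 and 6, respectively.

**Theorem 1.5.** *Let $n\ge2$.*

- *(a) There is a space in $\mathfrak L(n)$, homeomorphic to $\mathbb R^n$, which does not split although every timelike geodesic in it extends to a line. It is locally isomorphic to Minkowski space on an open set of full measure.*
- *(b) There is a space in $\mathfrak L(n)$, homeomorphic to $\mathbb R\times\mathbb T^{n-1}$, which has compact Cauchy surfaces, is timelike geodesically complete, contains lines, and does not split.*

Part (b) shows that Bartnik's splitting conjecture [3], transposed to this class, is false as well.

**Theorem 1.6.** *Let $F$ be any Lorentz-Finsler norm on $\mathbb R^2$, and let $n\ge2$. On $\mathbb R^2\times\mathbb R^{n-2}$ define $F_n(v,w)=\|(F(v),w)\|$ for $v\in C_F$. There are spaces $(\mathbb R^n,\ell_k,\mathrm{Leb})$ in $\mathfrak L(n)$ whose causal diamonds $J_k(x,y)$ converge in the measured GH sense to those of $(\mathbb R^n,F_n)$, whenever $F_n(y-x)>0$. In particular $\mathfrak L(n)$ is not closed, since the limit need not be infinitesimally Minkowskian.*

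## 2 Sheared Minkowski spaces

### 2.1 The distance

Fix $n\ge2$, numbers $-1<\beta_1<\dots<\beta_m<1$, and continuous nondecreasing functions $\lambda_1,\dots,\lambda_m:\mathbb R\to\mathbb R$. Put
$$
u_j=\mathbf e_0+\beta_j\mathbf e_1,\qquad \xi_j(v)=v^1-\beta_jv^0,\qquad S_j(x)=x-\lambda_j(\xi_j(x))\,u_j .
$$
Since $\xi_j(u_j)=0$, the shear $S_j$ translates each level set of $\xi_j$ within itself. It is therefore a homeomorphism, and by Fubini's theorem it preserves Lebesgue measure. The same holds for the maps
$$\Phi_0=\mathrm{id},\qquad\Phi_j=S_j\circ\Phi_{j-1},$$
which we call the *charts*.

**Definition 2.1.** The *sheared Minkowski space* with these data is $\mathbb R^n$ with Lebesgue measure $\mathfrak m$ and
$$
\ell=\min_{0\le j\le m}\ell_j,\qquad \ell_j(x,y)=\|\Phi_jy-\Phi_jx\| .
$$

Each $\ell_j$ satisfies the reverse triangle inequality, hence so does $\ell$.

**Example 2.2.** Let $m=1$, $\beta_1=0$ and $\lambda_1=\lambda$. We denote this space by $X_\lambda$. Its distance is
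$$
\ell(x,y)=\big\|\,y-x-\big(\lambda(y^1)-\lambda(x^1)\big)_+\mathbf e_0\,\big\| .\tag{3}
$$

Set $\beta_0=-\infty$ and $\beta_{m+1}=+\infty$. The *sectors*
$$C_j=\{v\in C\setminus\{0\}:\ \beta_j\le v^1/v^0<\beta_{j+1}\},\qquad 0\le j\le m,$$
partition $C\setminus\{0\}$. The next lemma says that each sector has its own chart, in which the distance is Minkowskian.

**Lemma 2.3.** *Let $x\ne y$ and $v_i=\Phi_iy-\Phi_ix$.*

- *(a) If $v_j\in C_j$, then $v_i-v_j\in C$ for all $i$, and hence $\ell(x,y)=\ell_j(x,y)$.*
- *(b) If $x\le y$, there is exactly one $j$ with $v_j\in C_j$.*

We call this $j$ the *index* of $(x,y)$.

*Proof.* We have $v_i=v_{i-1}-c_iu_i$, where $c_i$ is the increment of $\lambda_i$ between $\xi_i(\Phi_{i-1}x)$ and $\xi_i(\Phi_{i-1}y)$. Thus $\xi_i(v_i)=\xi_i(v_{i-1})$, and $c_i$ is either zero or has the sign of this number. Observe also that $\xi_1\ge\xi_2\ge\dots\ge\xi_m$ on $C$.

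(a) Suppose that $j\le i<m$, $v_i-v_j\in C$ and $\xi_{i+1}(v_i)\le0$. This is true for $i=j$ if $j<m$. Then $c_{i+1}\le0$, so $v_{i+1}-v_j\in C$, and in particular $v_{i+1}\in C$. If $i+1<m$, we also get $\xi_{i+2}(v_{i+1})\le\xi_{i+1}(v_{i+1})\le0$. Induction gives the claim for all $i>j$.

For $i<j$ we argue downwards in the same way, starting from $\xi_j(v_j)\ge0$ and using $v_{i-1}=v_i+c_iu_i$ with $c_i\ge0$. Finally, $v_i-v_j\in C$ implies $\|v_i\|\ge\|v_j\|$.

(b) All the $v_i$ lie in $C\setminus\{0\}$. Let $j$ be the largest index such that $j=0$ or $\xi_j(v_j)\ge0$. If $j<m$, then $\xi_{j+1}(v_j)=\xi_{j+1}(v_{j+1})<0$. Hence $v_j\in C_j$. If also $v_i\in C_i$, then (a) gives $\pm(v_i-v_j)\in C$. So $v_i=v_j$, and $i=j$ because the sectors are disjoint. ∎

### 2.2 Causality and geodesics

**Proposition 2.4.** *A sheared Minkowski space is a regular measured spacetime. If $x\ll y$ has index $j$, the only geodesic from $x$ to $y$ is*
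$$
e_s(x,y)=\Phi_j^{-1}\big((1-s)\Phi_jx+s\,\Phi_jy\big).\tag{4}
$$
*The lines are exactly the curves $s\mapsto\Phi_j^{-1}(a+sv)$ with $v\in C_j$ and $\|v\|=1$. In particular, every timelike geodesic extends to a line.*

*Proof.* Let $v\in C_j$ and $\gamma_s=\Phi_j^{-1}(a+sv)$. By Lemma 2.3, for $r<s$ the pair $(\gamma_r,\gamma_s)$ has index $j$ and $\ell(\gamma_r,\gamma_s)=(s-r)\|v\|$. Hence (4) is a geodesic for every causal pair of index $j$, and the curves in the statement are lines.

Let $x\ll y$ have index $j$, and suppose $\ell(x,z)+\ell(z,y)=\ell(x,y)$. Since $\ell\le\ell_j$,
$$\ell_j(x,z)+\ell_j(z,y)\ge\ell(x,y)=\ell_j(x,y).$$
This is the equality case of the reverse triangle inequality in Minkowski space. So $\Phi_jz$ lies on the segment from $\Phi_jx$ to $\Phi_jy$. This proves (ii) and uniqueness.

Two timelike geodesics that agree on an interval have the same index. They are then affine in the same chart, so they coincide. This proves (iii). For the same reason all segments of a line have the same index, so lines have the stated form.

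For (i), the function $d=\min_j\|\Phi_jy-\Phi_jx\|_+$ is continuous and $\{\ell\ge0\}$ is closed. Since $\ell\le\ell_0$, our causal relation is contained in the Minkowski one. It is therefore antisymmetric, and $J^+(K)\cap J^-(K)$ is a closed subset of a compact set. Every point lies on a line. The chronological diamonds between nearby points of that line are open and are contained in small Minkowski diamonds, so they form a basis. ∎

**Remark 2.5.** These spaces also belong to the other synthetic frameworks.

1. Causal curves are Minkowski-causal, hence Lipschitz for the Euclidean metric when parametrized by $x^0$. With this auxiliary metric, and with chronological diamonds as localizing neighborhoods, we obtain globally hyperbolic, regularly localizable Lorentzian length spaces in the sense of [18].
2. Monotone sequences that are bounded in the causal order converge, as is required in [5].
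3. The distance quotient of a causal diamond is a bounded Lorentzian metric space [21, Sec. 1.3].

**Definition 2.6.** A *staircase* is a continuous nondecreasing function on $\mathbb R$ that is locally constant on an open set of full measure. We denote by $\lambda_*$ the Cantor function on $[0,1]$, extended by $\lambda_*(r+1)=\lambda_*(r)+1$.

**Proposition 2.7.** *If all the $\lambda_j$ are staircases, there is an open set $U$ of full measure in which every point has a neighborhood $W$ with $\ell(x,y)=\|y-x\|$ for $x,y\in W$.*

*Proof.* Let $\lambda_j$ be locally constant on the open set $O_j$ of full measure, and put
$$U=\bigcap_j(\xi_j\circ\Phi_{j-1})^{-1}(O_j).$$
This set is open. It has full measure because the charts preserve $\mathfrak m$. Near a point of $U$ every chart is a translation. ∎

## 3 Transport and curvature

### 3.1 Optimal couplings

The first lemma is a standard argument, valid in every regular measured spacetime.

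**Lemma 3.1.** *Let $\pi$ be optimal and $\Gamma=\operatorname{spt}\pi\cap\{\ll\}$.*

- *(a) If $(x_i,y_i)\in\Gamma$ and $x_i\ll y_{i+1}$ for all $i\in\mathbb Z/r\mathbb Z$, then*
$$\sum_iu(\ell(x_i,y_{i+1}))\le\sum_iu(\ell(x_i,y_i)).\tag{5}$$
- *(b) Let $\Gamma$ be any set of chronological pairs with property (a). If two geodesics with endpoints in $\Gamma$ meet at the same parameter $s\in(0,1)$, they coincide.*

*Proof.* (a) The function $\ell$ is continuous on the open set $\{\ll\}$. So a strict violation of (5) persists on neighborhoods of the points involved. Rerouting a small amount of mass along the cycle then gives a better causal coupling, as in [24, proof of Thm. 5.10].

(b) Let the geodesics go from $x$ to $y$ and from $x'$ to $y'$, with lengths $a$ and $a'$. Passing through the common point gives
$$\ell(x,y')\ge sa+(1-s)a',\qquad \ell(x',y)\ge sa'+(1-s)a .$$
The function $u$ is increasing and strictly concave. Hence (5) forces $a=a'$ and equality in both inequalities. The curve that follows the first geodesic up to $s$, and the second afterwards, is then a geodesic. By Definition 1.1(iii) it equals both. ∎

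The second lemma is the flat case of [19]. We include a proof in the form we need. Let $L(v)=u(\|v\|)$. In the rest frame of a timelike $v$, the Hessian of $L$ is $\|v\|^{p-2}\operatorname{diag}(p-1,-1,\dots,-1)$, which is negative definite.

**Lemma 3.2.** *Let $A,B$ be compact convex sets in Minkowski space of dimension $k\ge1$, with $B-A$ inside the open future cone. Let $\pi$ be a finite measure on $A\times B$ with absolutely continuous marginals. Suppose that its support satisfies (5) for the Minkowski distance. Then, for $e_s(x,y)=(1-s)x+sy$, the measure $(e_s)_\#\pi$ is absolutely continuous and (1) holds with $N=k$.*

*Proof.* By (5), the Rockafellar construction [24, Thm. 5.10] gives a finite function $\varphi$ near $A$ with two properties:

- it is a supremum of functions $L(y-\cdot)+\text{const}$ with $y\in B$;
- for $(x,y)\in\operatorname{spt}\pi$, the function $\varphi-L(y-\cdot)$ has a minimum at $x$.

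The first property makes $\varphi$ semiconvex. By Alexandrov's theorem [24, Thm. 14.25], $\nabla\varphi$ exists and is differentiable almost everywhere. At such a point $x$, with $(x,y)\in\operatorname{spt}\pi$, the second property gives
$$\nabla\varphi(x)=-\nabla L(y-x),\qquad \nabla^2\varphi(x)+P\ge0,\qquad\text{where }P=-\nabla^2L(y-x)>0 .$$
The map $\nabla L$ is a diffeomorphism onto its image. So $y=T(x)$ for a map $T$ which is approximately differentiable almost everywhere, with
$$DT=P^{-1}(P+\nabla^2\varphi).$$
The eigenvalues $\tau_i$ of this matrix are real and nonnegative.

The map $T_s=(1-s)\,\mathrm{id}+sT$ is injective on a set of full measure for the first marginal. For $s<1$ this is Lemma 3.1(b). For $s=1$ it follows by exchanging the roles of the marginals.

We now use the change of variables formula [1, Lemma 5.5.3]: the image of a density under an injective, approximately differentiable map is absolutely continuous if and only if the Jacobian is nonzero almost everywhere, and the image density is then the original one divided by the Jacobian. Since $\det DT_s\ge(1-s)^k$ and the second marginal is absolutely continuous, we obtain
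$$\rho_s(T_sx)\det DT_s(x)=\rho_0(x)\qquad\text{for }s\in(0,1].$$
Inequality (1) now follows from $\prod_i(1-s+s\tau_i)^{1/k}\ge1-s+s\prod_i\tau_i^{1/k}$. ∎

### 3.2 The curvature-dimension condition

**Theorem 3.3.** *Every sheared Minkowski space of dimension $n$ satisfies $\mathsf{TCD}(0,n)$.*

The proof uses optimality only through (5). This will be needed in Section 5.2.

*Proof.* Let $\pi$ be as in Definition 1.2, let $\Gamma=\operatorname{spt}\pi\cap\{\ll\}$, and fix $s\in(0,1)$.

*Decomposition.* Let $(x,y)\in\Gamma$ have index $j$. We work in the chart $\Phi_j$, which preserves $\mathfrak m$, and put $v=\Phi_jy-\Phi_jx$. There are two cases.

- (I) $j=0$ or $\xi_j(v)>0$. Then $v$ is interior to $C_j$. Choose closed balls $A,B$ centered at $\Phi_jx,\Phi_jy$ with $B-A$ interior to $C_j$. By Lemma 2.3, all pairs in $A\times B$ have index $j$, and $\ell=\ell_j>0$ on them.
- (II) $j\ge1$ and $\xi_j(v)=0$. Choose such balls with $B-A$ interior to $C$, and let $H_h=\{\xi_j=h\}$. For every $h$, all pairs in $(A\cap H_h)\times(B\cap H_h)$ have index $j$, and $\ell=\ell_j>0$ on them.

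By the Lindelöf property, $\Gamma$ is a countable disjoint union of Borel sets $\Gamma^i$. Each is contained either in a set $A\times B$ of type (I), or in a set $\bigcup_h(A\cap H_h)\times(B\cap H_h)$ of type (II). Let $\pi^i$ be the restriction of $\pi$ to $\Gamma^i$. Its marginals have densities $\rho^i_0\le\rho_0$ and $\rho^i_1\le\rho_1$. On $\Gamma^i$ the map $e_s$ is linear interpolation in the chart, by (4).

*The inequality on each piece.* We claim that $(e_s)_\#\pi^i$ has a density $\rho^i_s$, and that (1) holds $\pi^i$-a.e. for $\rho^i_0,\rho^i_s,\rho^i_1$ with $N=n$.

For type (I), the support of $\pi^i$ lies in $\Gamma\cap(A\times B)$, where (5) is the Minkowski inequality. So the claim is Lemma 3.2.

For type (II), write $\mathfrak m=\int\mathfrak m_h\,dh$, with $\mathfrak m_h$ a translation invariant measure on $H_h$. Disintegrate $\pi^i=\int\pi_h\,dh$ according to the common value of $\xi_j$ at the two endpoints. For almost every $h$:

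- the marginals of $\pi_h$ are $\rho_0^i\mathfrak m_h$ and $\rho_1^i\mathfrak m_h$;
- the support of $\pi_h$ lies in $\Gamma\cap\big((A\cap H_h)\times(B\cap H_h)\big)$, where (5) is again the Minkowski inequality.

The hyperplane $H_h$ contains the timelike direction $u_j$, so it is a Minkowski space of dimension $n-1$. Lemma 3.2 gives $(e_s)_\#\pi_h\ll\mathfrak m_h$, and (1) with $N=n-1$, hence with $N=n$.

It follows that $(e_s)_\#\pi^i\ll\mathfrak m$. By uniqueness of disintegration, its density restricts on almost every $H_h$ to the density of $(e_s)_\#\pi_h$. The claim follows by integrating in $h$.

*Summation.* By Lemma 3.1(b), the Borel map $e_s$ is injective on $\Gamma$. The sets $e_s(\Gamma^i)$ are therefore disjoint Borel sets. So $(e_s)_\#\pi$ has a density $\rho_s$, equal to $\rho^i_s$ almost everywhere on $e_s(\Gamma^i)$. For $\pi^i$-a.e. $(x,y)$ we conclude that
$$
\rho_s(e_s(x,y))^{-1/n}\ge(1-s)\rho^i_0(x)^{-1/n}+s\rho^i_1(y)^{-1/n}\ge(1-s)\rho_0(x)^{-1/n}+s\rho_1(y)^{-1/n}.\qquad∎
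$$

**Remark 3.4.** The measure contraction inequality even holds with equality. Fix $x$. On the set of $y\gg x$ for which $(x,y)$ has index $j$, the map $y\mapsto e_s(x,y)$ is a homothety in the chart $\Phi_j$, and it preserves the index. Hence it multiplies the measure of every Borel subset of $I^+(x)$ by exactly $s^n$. The same is true for the past.

## 4 Causal functions

For a Lorentz-Finsler norm $F$ and a covector $\alpha$ that is nonnegative on $C_F$, let
$$F^*(\alpha)=\inf\{\alpha(v):F(v)=1\}.$$
Then $\alpha(v)\ge F^*(\alpha)F(v)$ on $C_F$. The next result is a local form of the compatibility with smooth spacetimes proved in [5].

**Proposition 4.1.** *Let $(\mathbb R^n,\ell,\mathrm{Leb})$ be a measured spacetime in which $x\le y$ implies $y-x\in C_F$. Suppose that $\ell(x,y)=F(y-x)$ near every point of an open set $U$ of full measure. Then every causal function $f$ is differentiable almost everywhere, and $|df|=F^*(df)$ almost everywhere.*

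*Proof.* Near a point of $U$, the function $f$ is nondecreasing in each coordinate of a basis chosen inside $C_F$. Such functions are differentiable almost everywhere [13]. Where it exists in $U$, the differential is nonnegative on $C_F$.

Let $\boldsymbol\pi$ be a test plan. A monotone path has bounded variation, so it is differentiable at almost every parameter. By the bound on the law of $\gamma_s$, for almost every $(\gamma,s)$ the point $\gamma_s$ lies in $U$ and $f$ is differentiable there. For such $(\gamma,s)$ we have $|\dot\gamma_s|=F(\gamma'_s)$, and therefore
$$(f\circ\gamma)'(s)=df(\gamma'_s)\ge F^*(df)\,|\dot\gamma_s| .$$
The function $f\circ\gamma$ is monotone, so its increment is at least the integral of its derivative. Hence $F^*(df)$ is a weak subslope.

Conversely, let $G$ be a weak subslope and $G_k=\min(G,k)$. Let $x\in U$ be a point of differentiability of $f$ and a Lebesgue point of $G_k$, and let $F(v)=1$. For small $h$, consider the paths $s\mapsto z+shv$, with $z$ uniformly distributed in the ball $B$ of center $x$ and radius $h$. They form a test plan with speed $h$. Thus
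$$
\frac1{h|B|}\int_B\big(f(z+hv)-f(z)\big)\,dz\ \ge\ \frac1{|B|}\int_0^1\!\!\int_BG_k(z+shv)\,dz\,ds .
$$
Letting $h\to0$ gives $df_x(v)\ge G_k(x)$. As $v$ and $k$ are arbitrary, $G\le F^*(df)$ almost everywhere. ∎

In [5] causal functions may take infinite values, and $|df|=\infty$ where they do. The proof applies unchanged in the interior of the set where $f$ is finite, and the boundary of that set is negligible.

**Corollary 4.2.** *A sheared Minkowski space whose functions $\lambda_j$ are staircases belongs to $\mathfrak L(n)$.*

*Proof.* It is regular by Proposition 2.4 and satisfies $\mathsf{TCD}(0,n)$ by Theorem 3.3. By Propositions 2.7 and 4.1, $|df|^2$ is the Minkowski quadratic form evaluated on $df$. So (2) holds. ∎

## 5 Lines & products

Suppose that $X$ splits, and let $\gamma$ be one of the lines $\mathbb R\times\{a\}$. Then for every $z\in X$ there are $b\in\mathbb R$ and $r\ge0$ such that, for all $s$,
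$$
d(z,\gamma_s)=\|(s-b,r)\|_+,\qquad d(\gamma_s,z)=\|(b-s,r)\|_+ .\tag{6}
$$
Observe that $b$ and $r$ are determined by the values of $d(z,\gamma_s)$ for large $s$. Observe also that the two Busemann functions
$$b^+(z)=\lim_{s\to\infty}\big(s-d(z,\gamma_s)\big),\qquad b^-(z)=\lim_{s\to\infty}\big(d(\gamma_{-s},z)-s\big)$$
both equal $b$. Every unit speed timelike straight line of Minkowski space satisfies (6).

### 5.1 The staircase spacetime

**Theorem 5.1.** *If $\lambda$ is not constant, no line of $X_\lambda$ satisfies (6) for every $z$. In particular, $X_\lambda$ does not split.*

*Proof.* By Proposition 2.4, a line $\gamma$ is affine in a chart $\Phi_j$, with $j\in\{0,1\}$ and unit velocity $v\in C_j$. Both charts preserve the coordinate $x^1$.

Suppose first that $v^1=0$. Then $\gamma^1$ is constant and $\gamma_s=\gamma_0+sv$. Choose $z$ with $c=\lambda(z^1)-\lambda(\gamma^1)\ne0$. By (3),
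$$d(z,\gamma_s)=\|\gamma_s-z-(-c)_+\mathbf e_0\|_+,\qquad d(\gamma_s,z)=\|z-\gamma_s-c_+\mathbf e_0\|_+ .$$
So $b^+(z)$ and $b^-(z)$ are the values of the affine Minkowski Busemann function of $\gamma$ at the points $z+(-c)_+\mathbf e_0$ and $z-c_+\mathbf e_0$. Hence
$$b^+(z)-b^-(z)=|c|\,v^0>0,\tag{7}$$
which is incompatible with (6).

Suppose now that $v^1\ne0$, and that (6) holds for every $z$. For large $s$, the number $\gamma_s^1-z^1$ has the sign of $v^1$. So (3) gives $d(z,\gamma_s)=\max(\ell_j(z,\gamma_s),0)$ for large $s$. As functions of $s$, both sides have the form (6). They therefore agree for all $s$.

However, $\gamma^1_s$ takes every real value. So we can choose $s$ and $z^1$ such that $\lambda(\gamma_s^1)-\lambda(z^1)$ is nonzero and has the sign opposite to $v^1$. Taking $z^0$ sufficiently negative, (3) gives $0<\ell(z,\gamma_s)<\ell_j(z,\gamma_s)$, a contradiction. ∎

*Proof of Theorem 1.5(a).* Take $X_\lambda$ with $\lambda$ any nonconstant staircase. The claims follow from Propositions 2.4 and 2.7, Corollary 4.2 and Theorem 5.1. ∎

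**Remark 5.2.**

1. Replacing $\lambda$ by $\epsilon\lambda$ gives counterexamples whose distance is as close as we like to the Minkowski one on bounded sets.
2. The space is flat near almost every point. So no additional hypothesis that is local, holds in Minkowski space, and is imposed only almost everywhere can restore the theorem.
3. Formula (7) locates the failure. For the $x^0$-axis, $b^+-b^-=|\lambda(z^1)-\lambda(0)|$. This function is continuous and nonnegative, vanishes on the line, and has zero differential almost everywhere. Yet it is not constant, so the strong maximum principle on which [8] rests is false here. A possible extra axiom is that a continuous difference of causal functions with zero differential almost everywhere must be constant. It excludes our examples. We do not know whether it is sufficient.

### 5.2 Compact Cauchy surfaces

Let $X=X_{\lambda_*}$. By (3), the group $\Lambda=\{0\}\times\mathbb Z^{n-1}$ acts by translations that preserve $\ell$ and $\mathfrak m$. On $\bar X=X/\Lambda=\mathbb R\times\mathbb T^{n-1}$ we use Lebesgue measure and
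$$\bar\ell(\bar x,\bar y)=\max_{a\in\Lambda}\ell(x,y+a).$$
Since $\ell\le\ell_0$, locally only finitely many $a$ give causal pairs, and for nearby points at most one does. We call a lift $(x,y)$ *maximizing* if $\ell(x,y)=\bar\ell(\bar x,\bar y)$.

*Proof of Theorem 1.5(b).* *Regularity.* Property (i) follows from the local finiteness just noted, and from the fact that the spatial distance between causally related points is at most their difference in $x^0$. For the same reason the level sets of $x^0$ are compact Cauchy surfaces.

Consider a finite chain in $\bar X$ along which $\bar\ell$ is additive, with chronologically related endpoints. Lift it step by step by maximizing lifts. By the reverse triangle inequality, the endpoints form a maximizing lift and $\ell$ is additive along the lifted chain. So the chain lies on a geodesic of $X$.

For a fixed initial point there are only finitely many maximizing lifts. It follows that the timelike geodesics of $\bar X$ are exactly the projections of the geodesics between maximizing lifts. This gives (ii) and, by uniqueness of path lifting, (iii).

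Lines of $X$ project to locally maximizing curves defined on $\mathbb R$, which is timelike completeness. The curves parallel to the $x^0$-axis are lines of $\bar X$.

*Infinitesimal Minkowskianity.* The projection is a local isomorphism, and monotone paths in $\bar X$ have bounded variation. So the proofs of Proposition 4.1 and Corollary 4.2 give (2).

*Curvature.* Let $\bar\pi$ and a Borel choice of geodesics be as in Definition 1.2. Lift each chosen geodesic so that it starts in a fixed fundamental domain. This lifts $\bar\pi$ to a measure $\pi$ on $X\times X$ with absolutely continuous marginals.

By continuity, every pair in $\operatorname{spt}\pi\cap\{\ll\}$ is a maximizing lift of a pair in $\operatorname{spt}\bar\pi$. Since $\ell\le\bar\ell$ on all pairs, inequality (5) for $\bar\pi$ implies (5) for $\pi$. The proof of Theorem 3.3 then gives (1) for $\pi$.

Projection can only increase the densities of the marginals. By Lemma 3.1(b) in $\bar X$, it is injective on a set that carries $(e_s)_\#\pi$, so it does not change $\rho_s$. Hence (1) holds for $\bar\pi$.

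*No splitting.* Let $\bar\gamma$ be a line. It lifts to a line $\gamma$ of $X$, with unit velocity $v$ in its chart, and $\gamma^0_s-\gamma_0^0\ge v^0s$ for $s>0$. On the other hand, using a nearby lift with no delay, we have $\bar d(\bar x,\bar y)\ge y^0-x^0-\sqrt n$ for all pairs. Thus $s\ge v^0s-\sqrt n$ for all $s>0$, and so $v=\mathbf e_0$.

Choose $a\in(0,1)\setminus\{1/2\}$ with $0<\lambda_*(\gamma^1+a)-\lambda_*(\gamma^1)<1$, and let $z=\gamma_0+a\mathbf e_1$. Between $\bar z$ and $\bar\gamma$, in either order, every lift that moves to the right suffers a delay bounded below by a positive constant. For large $s$ the maximizing lifts therefore move to the left, and
$$\bar d(\bar z,\bar\gamma_s)^2=s^2-a^2,\qquad \bar d(\bar\gamma_{-s},\bar z)^2=s^2-(1-a)^2 .$$
Since $a\ne1-a$, this contradicts (6). ∎

## 6 Gromov-Hausdorff limits

### 6.1 Convergence of diamonds

**Lemma 6.1.** *Let $(\mathbb R^n,\ell_k,\mathrm{Leb})$ be regular measured spacetimes. Suppose that $d_k$ converges locally uniformly to the distance $d$ of $(\mathbb R^n,F)$. Then $J_k(x,y)\to J(x,y)$ in the measured GH sense whenever $d(x,y)>0$.*

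*Proof.* Take $x'\ll x$ and $y\ll y'$ in the limit space. Let $K$ be a closed ball containing $J(x',y')$ in its interior. For large $k$, every $z\in K\cap J_k(x,y)$ satisfies
$$d_k(x',z)\ge d_k(x',x)\ge c,\qquad d_k(z,y')\ge d_k(y,y')\ge c,$$
with $c>0$ independent of $k$. By uniform convergence on $K$, it follows that $z\in J(x',y')$ for large $k$. The set $J_k(x,y)$ is path connected and contains $x$, so it is contained in $J(x',y')$.

Conversely, every compact subset of the interior of the convex body $J(x,y)$ eventually lies in $J_k(x,y)$. Letting $x'\to x$ and $y'\to y$, we find that the Euclidean Hausdorff distance $\delta_k$ between the two diamonds tends to zero. So does the measure of their symmetric difference.

Let $R_k$ be the set of pairs at Euclidean distance at most $\delta_k$. Its distortion tends to zero, because $d_k\to d$ uniformly on $K\times K$ and $d$ is uniformly continuous there. It contains the diagonal of the intersection of the two diamonds. A coupling that leaves the common mass in place gives this diagonal a mass tending to $1$. ∎

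**Example 6.2.** Rescaling the distance of $X_{\lambda_*}$ by $1/k$ and its measure by $1/k^n$ gives the space $X_\lambda$ with $\lambda(r)=\lambda_*(kr)/k$. Since $|\lambda_*(kr)/k-r|\le1/k$, these spaces converge to $(\mathbb R^n,F)$, where
$$F(v)=\|v-(v^1)_+\mathbf e_0\| .$$
Consider the causal functions $f=x^0+x^1$ and $g=x^0-x^1$ on the limit. Minimizing separately over $v^1\le0$ and $v^1\ge0$, Proposition 4.1 gives
$$|df|^2=0,\qquad|dg|^2=1,\qquad|d(f+g)|^2=4,\qquad|d(2f+g)|^2=8 .$$
The two sides of (2) are $8$ and $9$. So the blow-down of a single space in $\mathfrak L(n)$ fails to be infinitesimally Minkowskian.

### 6.2 Approximation of Lorentz-Finsler planes

The norm of Example 6.2 has a corner. This is not essential: with several shears we reach every norm on the plane, smooth or not.

*Proof of Theorem 1.6.* The class $\mathfrak L(n)$ is unaffected by linear changes of coordinates and by multiplying the measure by a constant. By Corollary 4.2 and Lemma 6.1, it is enough to approximate $\max(F_n,0)$ locally uniformly by distances of staircase spaces written in suitable linear coordinates. We do this in three steps.

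*Polygonal norms.* Interpolate $F$ linearly between finitely many rays of $C_F$, including the two boundary rays. This gives a concave piecewise linear function $P$. As the rays become dense, $P$ converges to $F$ uniformly on compact subsets of $C_F$.

Let $w_1,\dots,w_m$ generate the interior rays at which $P$ has a corner, normalized by $P(w_j)=1$ and ordered so that $\det(w_j,w_{j+1})>0$. Let $P_0,\dots,P_m$ be the successive linear pieces. Then $\min_jP_j$ equals $P$ on $C_F$ and is negative outside. By concavity,
$$\eta_j:=P_{j-1}-P_j=c_j\det(w_j,\cdot\,)\qquad\text{with }c_j>0 .$$

*Linear shears.* Choose a linear form $Q$ such that $A_0=(P_0,\kappa Q)$ has positive determinant for $\kappa>0$. Define
$$T_jv=v-\eta_j(v)\,w_j,\qquad A_j=A_{j-1}T_j .$$
Then $\det T_j=1$, $T_jw_j=w_j$ and $P_{j-1}\circ T_j=P_j$. Hence $A_j=(P_j,\kappa Q_j)$, with $Q_j$ independent of $\kappa$.

The vector $u_j:=A_{j-1}w_j=A_jw_j$ has the form $(1,\beta_j)$, and $|\beta_j|<1$ for small $\kappa$. Moreover,
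$$\beta_{j+1}-\beta_j=\det(A_jw_j,A_jw_{j+1})>0 .$$
Since $\xi_j=\det(u_j,\cdot\,)$, we have
$$A_jA_{j-1}^{-1}z=z-a_j\,\xi_j(z)\,u_j,\qquad a_j=c_j/\det A_0>0 .$$
So the sheared space with these $\beta_j$ and with $\lambda_j(r)=a_jr$ has charts satisfying $\Phi_j\circ A_0=A_j$ in the first two coordinates. Pull it back by $A_0\oplus\mathrm{id}$. For points with difference $(v,w)$, its distance becomes
$$\min_j\big\|\big(P_j(v),\ \kappa Q_j(v),\ w\big)\big\|_+ .$$
As $\kappa\to0$, this converges locally uniformly to $\|(\min_jP_j(v),w)\|_+$. That function is in turn close to $\max(F_n,0)$ on any given compact set, provided $P$ is close to $F$.

*Staircases.* With $P$ and $\kappa$ fixed, replace $\lambda_j(r)=a_jr$ by the staircase $a_j\lambda_*(kr)/k$. The two differ by at most $a_j/k$. By induction on $j$, the new charts converge uniformly to the linear ones as $k\to\infty$. Hence the distances converge locally uniformly.

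A diagonal choice of $P$, $\kappa$ and $k$ gives the required sequence. The last assertion of the theorem is Example 6.2. ∎
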